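# General Relativistic Hydrodynamics on a Moving Mesh without Drift: Stationary Spacetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

We present an explicit finite-volume scheme for the general relativistic hydrodynamics of a Γ-law gas on a moving Voronoi mesh in a stationary spacetime. We describe its time stepping, its fluxes across moving faces, and its recovery of primitive variables. Under a Courant condition that does not involve the fluid state, we prove that the scheme conserves rest mass and Killing energy and keeps every cell physical, with no atmosphere and no cap on the Lorentz factor. In the moving-mesh solver of Chang & Etienne, the central density of a Tolman–Oppenheimer–Volkoff star drifts by 2% in 24 dynamical times with $10^6$ cells. For the present scheme the drift is zero: the star and its surface are preserved exactly, at any resolution and for any mesh motion. We also prove that a perturbation of any amplitude remains bounded for all time, in an energy measure, by a mesh-independent multiple of its initial excess energy. Both results extend to uniformly rotating stars. The scheme accepts any high-order flux and retains its order on smooth, non-equilibrium flows without vacuum. All results are analytic and assume exact arithmetic.

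## 1 Introduction

Gravitational-wave and electromagnetic observations of neutron stars are interpreted with the help of simulations. Many of the signals come from small motions about a stellar equilibrium that last for many dynamical times. A code for general relativistic hydrodynamics (GRHD) must therefore hold a strongly stratified star in balance, next to vacuum, while also capturing shocks.

The moving Voronoi mesh of Springel (2010) is attractive here because it combines shock capturing with resolution that follows the matter. It was extended to special relativity by Duffell & MacFadyen (2011) and to static spacetimes by Chang & Etienne (2020, hereafter CE20). In the main test of CE20, a Tolman–Oppenheimer–Volkoff (TOV) star loses 8% of its central density in 24 dynamical times with $10^5$ cells, and 2% with $10^6$. Its surface diffuses into an artificial atmosphere. Lioutas et al. (2024) have since coupled a moving mesh to a dynamical, conformally flat spacetime, again with an atmosphere.

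Well-balanced schemes address this kind of drift. Kastaun (2006) tailored a GRHD scheme to nearly stationary stars. Gaburro, Castro & Dumbser (2021), Dumbser et al. (2024) and Muzzolon et al. (2026) preserve a prescribed star exactly on fixed grids, the last two without an atmosphere. Pitik et al. (2026) use a locally well-balanced reconstruction, and there are Newtonian schemes on moving meshes (Gaburro, Castro & Dumbser 2018; Gaburro 2024). In these works the long-term behavior of a *perturbed* equilibrium is established by numerical experiment.

Other schemes come with nonlinear guarantees. Wu (2017) preserves positive density and pressure and subluminal velocity in GRHD. In flat spacetime, Wu (2021) adds the minimum entropy principle of Tadmor (1986), and Xu & Wu (2026) obtain fully discrete entropy inequalities. Closest to our aim, Arun & Kar (2024) deduce both well-balancing and stability from a discrete relative energy. Their scheme is Newtonian and barotropic, uses a fixed grid with positive density, and solves a nonlinear elliptic problem at each step.

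In this paper we prove exact balance and nonlinear stability for all time for an explicit GRHD scheme that allows shock heating, vacuum, and arbitrary mesh motion. We know of no earlier stability result of this kind in GRHD, even on a fixed grid. The principle is that of the energy–Casimir method (Holm et al. 1985). An isentropic star has the least energy among all fluid configurations with the same rest mass and nowhere lower entropy. It cannot drift if mass, energy and minimum entropy are all respected. The work lies in respecting all three in an explicit step on a changing mesh.

The plan of the paper is as follows. In §2 we put the equations in a convenient form and derive the inequality on which the rest depends. In §3 we give the algorithm and prove that it keeps every cell physical. We treat equilibrium and perturbed stars in §4, and discuss limitations and extensions in §5.

## 2 General Relativistic Hydrodynamics

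We set $G=c=1$. Greek indices and $k$ refer to spacetime and spatial coordinates. The indices $A=0,\dots,3$ and $a,c=1,2,3$ refer to a frame, and $i,j$ label cells. Frame indices are moved with $\eta={\rm diag}(-1,1,1,1)$, a dot denotes contraction, and bold type denotes spatial components.

The fluid occupies a bounded convex polyhedron with reflecting walls. The metric is independent of $t$. On the closed domain, $\partial_t$ is timelike and the slices of constant $t$ are spacelike. Let $N=\sqrt{-g_{tt}}$, and choose a time-independent frame with $X_0=\partial_t$ and $g(X_A,X_B)=N^2\eta_{AB}$. The covectors $\nu^\mu_A=\sqrt{-g}\,X^\mu_A$ satisfy

$$\nu^0=\sqrt{-g}\,(1,\mathbf b),\qquad \nu^k_0=0 .$$

Here $|\mathbf b|\le b_{\max}<1$, because $g^{tt}=(|\mathbf b|^2-1)/N^2<0$. In a static spacetime, $\mathbf b=0$ and $N$ is the lapse $\alpha$.

The equation of state is $P=(\Gamma-1)\rho\epsilon$ with $1<\Gamma\le2$. Put $m=1/(\Gamma-1)$, $K=P/\rho^\Gamma$ and $\kappa=K^{-m}$. In terms of the specific enthalpy $h$,

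$$P=\kappa\,p(h),\qquad \rho=\kappa\,p'(h),\qquad p(h)=\left[\frac{(h-1)_+}{m+1}\right]^{m+1}.\tag{1}$$

A lower bound on the entropy is thus an upper bound on $\kappa$, and $h\le1$ describes vacuum.

Write the four-velocity as $u=(W/N)(X_0+v^aX_a)$, with $W=(1-|\mathbf v|^2)^{-1/2}$. Our primitive state is $w=(\kappa,q)$, where

$$q^A=NhW(1,\mathbf v),\qquad y=\sqrt{-q\cdot q}=Nh .$$

For any covector function $F(y)$, let $G=y^{-1}dF/dy$ and define

$$U[F;w]=(D,T_A),\qquad D=\kappa\,G(y)\cdot q,\qquad T_A=Dq_A+\kappa F_A(y).\tag{2}$$

We write $T_A=(-E,\mathbf S)$. Note that $U$ is linear in $F$.

With $p_N(y)=p(y/N)$, substitution gives $U[p_N\nu^\mu;w]=\sqrt{-g}\,(\rho u^\mu,\;T^\mu{}_\beta X_A^\beta)$. The GRHD equations are therefore

$$\partial_\mu U[p_N\nu^\mu;w]=(0,0,\mathbf s),\tag{3}$$

$$s_a=\kappa\,\partial_k(p_N\nu^k_a)\big|_{y}+D\,\Omega_{ac}q^c,\qquad \Omega_{ac}=-\frac{q_A\Lambda^A_{ac}}{q^0+\mathbf b\cdot\mathbf q},\tag{4}$$

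where $[X_a,X_c]=\Lambda^A_{ac}X_A$ and $D=\sqrt{-g}\,\rho u^t$. The source follows from evaluating $\tfrac12\sqrt{-g}\,T^{\mu\beta}\mathcal L_{X_a}g_{\mu\beta}$. Its pressure part is $P\,\partial_k\nu^k_a$, and the remainder is $-\sqrt{-g}\,\rho h\,X_a(\ln N)+D\Omega_{ac}q^c$. The matrix $\Omega$ is antisymmetric. The Killing energy $E$ has no source (see, e.g., Papadopoulos & Font 1999).

Let $C_i(t)$ be the Voronoi cells of distinct points $\mathbf r_i(t)$ in the domain, which move in straight lines during each step. The cells have volumes $V_i$ and faces $A_{ij}$. Their charges, the cell integrals of the conserved densities, are updated by

$$U_i^{n+1}=U_i^n-\sum_j\mathcal F_{ij}+\mathcal S_i .\tag{5}$$

The sum covers every face that exists at some time during the step. We always require that $\mathcal F_{ji}=-\mathcal F_{ij}$, and that sources and wall fluxes have only momentum components.

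Let $\mathcal C$ be the cone of covectors $k$ with $k_0\ge|\mathbf k|$. Then $k\cdot q\ge0$ for every future timelike $q$. We call $F(y)=\int_0^y zG(z)\,dz$ a *profile* if $G$ is continuous, vanishes for small $y$, and satisfies $G(y')-G(y)\in\mathcal C$ for $y'\ge y$.

Since $m\ge1$, the function $(y-N)_+^m/y$ is nondecreasing. Hence $p_Nk$ is a profile for each $k\in\mathcal C$, and so is

$$F_B(y)=\int_Bp\big(y/N(x)\big)\,\nu^0(x)\,d^3x\tag{6}$$

for any region $B$. We abbreviate $F_{C_i^n}$ to $F_i$.

Fix a lower bound $K_*>0$ and put $\kappa_*=K_*^{-m}$. A charge is *admissible* for $B$ if it equals $U[F_B;w]$ for some state with $0\le\kappa\le\kappa_*$. Empty cells are given $\kappa=0$. The numerical solution inside a cell is the fluid with this constant $w$, so that $\rho(x)=\kappa p'(y/N(x))$. This is a local equilibrium reconstruction in the spirit of Käppeli & Mishra (2014). The density vanishes where $N\ge y$, so a stellar surface may pass through a cell.

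**Lemma 1.** *Let $F$ be a profile and $w$ a state with $\kappa\ge0$. For every future timelike $q'$ with norm $y'$, the charge $U[F;w]=(D,T)$ obeys*

$$y'^2D+T\cdot q'\le\kappa\,F(y')\cdot q' .\tag{7}$$

*Equality holds at $q'=q$. If $\kappa>0$ and $G_0(y)>|\mathbf G(y)|$, it holds only there.*

*Proof.* Put $\delta=q'-q$ and $G=G(y)$. By (2), the right side minus the left side is $\kappa$ times

$$[F(y')-F(y)]\cdot q'+(G\cdot q)(q'\cdot\delta).$$

Monotonicity of $G$ bounds the first term below by $\tfrac12(y'^2-y^2)\,G\cdot q'$. Since $y'^2-y^2=\delta\cdot\delta-2q'\cdot\delta$, the whole expression is at least

$$\tfrac12(\delta\cdot\delta)(G\cdot q')-(q'\cdot\delta)(G\cdot\delta).$$

This quantity is Lorentz invariant. In the rest frame of $q'$ it equals

$$y'\left\{\tfrac12G_0\left[(\delta^0)^2+|\boldsymbol\delta|^2\right]+\delta^0\,\mathbf G\cdot\boldsymbol\delta\right\}\ge\tfrac12y'(G_0-|\mathbf G|)\left[(\delta^0)^2+|\boldsymbol\delta|^2\right]\ge0.\qquad\square$$

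Inequality (7) is a form of the convexity of the relativistic pressure potential (Ruggeri & Strumia 1981). The use of such linear inequalities to describe admissible states follows Wu & Shu (2023).

## 3 Numerical implementation

A time step consists of the following operations.

1. Recover the states $w_i$ from the charges (§3.3).
2. Choose the mesh velocities freely, and choose $\Delta t$ to satisfy the Courant condition (§3.1).
3. Compute a predicted state $\tilde w_i$ in each cell (§3.1).
4. Form the low-order fluxes and sources $\mathcal F^L,\mathcal S^L$ (§3.2).
5. Form high-order fluxes and sources $\mathcal F^H,\mathcal S^H$ by any method. Where that method is undefined, as in vacuum, use the low-order values.
6. Evaluate (5) with the high-order values and flag each cell whose new charge is inadmissible. Give flagged cells the low-order source, and all of their faces the low-order flux. Re-evaluate (5), and repeat until no new cell is flagged.

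Natural choices in step 5 are the reconstruction and moving-face Riemann solver of CE20, applied to (3), or the higher-order Voronoi schemes of Gaburro et al. (2020). Step 6 is the a posteriori fallback of Lemaster & Stone (2009) and Clain, Diot & Loubère (2011). The new ingredients are the admissibility test and a low-order step that always passes it. They require only scalar root finding within single cells.

### 3.1 Time Stepping

For each face with outward unit coordinate normal $n_k$, define a three-vector and a null covector,

$$(\mathbf a_{ij})_c=\int dt\int_{A_{ij}(t)}\nu^k_c\,n_k\,dA,\qquad k_{ij}=\tfrac12\big(|\mathbf a_{ij}|,\ \mathbf a_{ij}\big).\tag{8}$$

Time integrals run over the step, and $\mathbf a_{ji}=-\mathbf a_{ij}$. Let $N_{ij}$ be the maximum of $N$ on $C_i^n\cup C_j^n$, or on $C_i^n$ for a wall. Put $p_{ij}(y)=p(y/N_{ij})$. The Courant condition is

$$\sum_j\frac{|\mathbf a_{ij}|}{N_{ij}^m}<\int_{C_i^n}\frac{1-|\mathbf b|}{N^m}\sqrt{-g}\,d^3x .\tag{9}$$

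For a small cell in a static spacetime, it says that $\alpha\Delta t$ times the proper surface area is less than the proper volume. It does not become more restrictive in nearly empty cells.

**Lemma 2.** *Under (9), $R_i=F_i-\sum_jp_{ij}(k_{ij}+k_{ji})$ is a profile.*

*Proof.* Let $\pi_N=N^mp_N$. For $y>N$,

$$\frac{d}{dy}\frac{\pi_N'(y)}{y}=\frac{(y-N)^{m-1}}{(m+1)^my^2}\left[1+(m-1)\frac yN\right],$$

and this derivative vanishes for $y<N$. It is nonincreasing in $N$. Thus $(\pi_N-\pi_{N'})k$ is a profile whenever $N\le N'$ and $k\in\mathcal C$.

Put $\omega=\sqrt{-g}\,N^{-m}$. Let $\hat N$ be the maximum of $N$ on $C_i^n$, and let $c_i>0$ be the difference between the two sides of (9). Then

$$\begin{aligned}R_i={}&\int_{C_i^n}\omega\,\pi_N\,(|\mathbf b|,\mathbf b)\,d^3x\\&+\Big[\int_{C_i^n}\omega(1-|\mathbf b|)(\pi_N-\pi_{\hat N})\,d^3x+\sum_j\frac{|\mathbf a_{ij}|}{N_{ij}^m}(\pi_{\hat N}-\pi_{N_{ij}})+c_i\pi_{\hat N}\Big](1,\mathbf 0),\end{aligned}$$

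and every term is a profile. $\square$

The predictor uses the profile

$$\hat F_i=F_i+\sum_jp_{ij}\,(0,\mathbf a_{ij})=R_i+2\sum_jp_{ij}k_{ij}$$

and the antisymmetric matrix $\Theta_i=\Omega(\mathbf r_i^n,q_i)\int V_i(t)\,dt/V_i^n$. An empty cell keeps $\kappa=0$, with any $\tilde q_i$. In a nonempty cell we set $\tilde w_i=(\kappa_i,\tilde q)$, where

$$\tilde{\mathbf q}=(1-\Theta_i)^{-1}\frac{\mathbf S_i-\kappa_i\mathbf F_i(\tilde y)}{D_i},\qquad \tilde q^0=\sqrt{\tilde y^2+|\tilde{\mathbf q}|^2},\qquad\kappa_i\,\hat G_i(\tilde y)\cdot\tilde q=D_i .\tag{10}$$

The last relation is a scalar equation for $\tilde y$. Its left side is continuous and vanishes for small $\tilde y$. By the proof of Lemma 2 it is at least $\kappa_ic_i\pi'_{\hat N}(\tilde y)$, which grows without bound. A root therefore exists. We take one nearest to $y_i$, although any root would do for stability.

### 3.2 Fluxes across Moving Faces

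The low-order step first exchanges fluid between the old cells. Cell $i$ sends the charge $Q_{ij}=U[p_{ij}k_{ij};\tilde w_i]$ to cell $j$, which gives

$$U_i'=U_i^n-\sum_j(Q_{ij}-Q_{ji})+(0,0,\boldsymbol\sigma_i),\qquad\boldsymbol\sigma_i=D_i\Theta_i\tilde{\mathbf q}_i+\kappa_i\sum_jp_{ij}(\tilde y_i)\,\mathbf a_{ij}.\tag{11}$$

At a wall, $\tilde w_j$ is $\tilde w_i$ with the component of $\tilde{\mathbf q}_i$ along $\mathbf a_{ij}$ reversed. By (2), $Q_{ij}$ and $Q_{ji}$ then carry equal mass and equal energy.

The difference $Q_{ij}-Q_{ji}$ is a Lax–Friedrichs flux at the speed of light. Evaluating it at the largest $N$ is the hydrostatic reconstruction of Audusse et al. (2004). With a plain forward Euler step, that method violates the discrete energy inequality even for shallow water (Audusse et al. 2016), which Berthon et al. (2019) remedy by adding viscosity. Here the predictor (10) removes the defect.

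Next we recover states $w_i'$ from $U'_i$. They define a field $U'(x)$, which we integrate over the new cells, as in a remapping scheme (e.g., Loubère et al. 2010):

$$U_i^L=\sum_jU\big[F_{C_i^{n+1}\cap C_j^n};\,w_j'\big].\tag{12}$$

This sum includes $j=i$. Let $\dot x_n$ be the outward speed of a face. Counting each point every time it crosses a face gives

$$U_i^L=U_i'-\sum_jM_{ij},\qquad M_{ij}=-\int dt\int_{A_{ij}(t)}\dot x_n\,U'(x)\,dA .$$

To put the step in the form (5), define

$$\boldsymbol\Pi_{ij}(w)=\kappa\int dt\int_{A_{ij}(t)}\big[p_N(y)-p_{ij}(y)\big]\boldsymbol\nu^kn_k\,dA,\qquad\mathbf z_{ij}=\tfrac12\big[\boldsymbol\Pi_{ij}(\tilde w_i)+\boldsymbol\Pi_{ij}(\tilde w_j)\big],$$

and set

$$\mathcal F^L_{ij}=Q_{ij}-Q_{ji}+M_{ij}+(0,0,\mathbf z_{ij}),\qquad\mathcal S_i^L=\Big(0,0,\ \boldsymbol\sigma_i+\sum_j\mathbf z_{ij}\Big).\tag{13}$$

These fluxes are antisymmetric. The terms $\mathbf z_{ij}$ cancel in (5), which therefore returns $U^L_i$. They are included so that the flux and the source are separately consistent, as is needed when step 6 mixes the two orders.

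### 3.3 Conversion and Validation of Hydrodynamic Quantities

**Lemma 3.** *Let $B$ be a cell and $U=(D,T)$ a charge with $D>0$. Then $U$ is admissible for $B$ if and only if*

$$y'^2D+T\cdot q'\le\kappa_*F_B(y')\cdot q'\quad\text{for all future timelike }q'.\tag{14}$$

*The corresponding state is unique.*

*Proof.* Necessity follows from Lemma 1. For sufficiency, write $F=F_B$ and let $N_B$ be the minimum of $N$ on $B$. Both $F$ and $G$ vanish for $y\le N_B$. For $y>N_B$ they lie in the interior of $\mathcal C$, and $|\mathbf F|\le b_{\max}F_0$.

At $y'=N_B$, (14) gives $Eq'^0-\mathbf S\cdot\mathbf q'\ge N_B^2D>0$ for all $\mathbf q'$. This forces $E>|\mathbf S|$. Put $y_0=\sqrt{E^2-|\mathbf S|^2}/D$, and take $q'$ parallel to $(E,\mathbf S)$. Then (14) reads

$$y'D(y'-y_0)\le\kappa_*F(y')\cdot q' .$$

As $y'\downarrow N_B$ the right side is $O[(y'-N_B)^{m+1}]$, so $y_0>N_B$.

By (2), we must now solve

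$$q=\frac{\big(E+\kappa F_0(y),\ \mathbf S-\kappa\mathbf F(y)\big)}{D},\qquad -q\cdot q=y^2,\qquad\kappa\,G(y)\cdot q=D.\tag{15}$$

The middle equation is

$$\kappa^2(F_0^2-|\mathbf F|^2)+2\kappa(EF_0+\mathbf S\cdot\mathbf F)=D^2(y^2-y_0^2).$$

For $y\ge y_0$ both coefficients on the left are positive. There is thus one root $\kappa(y)\ge0$, which is continuous and vanishes at $y_0$.

It remains to solve the last equation of (15), whose left side is zero at $y_0$. Since $\tfrac12y^2G-F\in\mathcal C$ and $\kappa F_A=T_A-Dq_A$,

$$\kappa\,G\cdot q\ge\frac{2\kappa F\cdot q}{y^2}=2D+\frac{2\,T\cdot q}{y^2}.$$

The ratio $|\mathbf q|/q^0$ is at most $\max(b_{\max},|\mathbf S|/E)<1$, so $T\cdot q=O(y)$. Hence $\kappa G\cdot q>D$ for large $y$, and the intermediate value theorem gives a solution. Comparing (14) with the equality case of (7) shows that $\kappa\le\kappa_*$.

Finally, suppose that $w$ and $w'$ give the same charge. Lemma 1 at $q'$ gives $\kappa'\le\kappa$, and by symmetry $\kappa'=\kappa$. Equality then holds in (7), so $q'=q$. $\square$

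The proof supplies both the conversion and the test in step 6. A charge passes if it is zero, or if $D>0$, $E>(N_B^2D^2+|\mathbf S|^2)^{1/2}$, and the solution of (15) has $\kappa\le\kappa_*$.

It also gives a *mixing rule*. A sum or integral of charges $U[F;w]$, each with $\kappa\le\kappa_*$, is admissible for $B$ if their profiles add up to $F_B$. If the total mass is positive, this follows by adding their inequalities (7) to obtain (14). If it is zero, every term vanishes. When the mass is positive we may also increase $E$, since that lowers the left side of (14).

**Theorem 1.** *Suppose that the initial charges are admissible and every step satisfies (9). Then, for any mesh motion and any high-order fluxes and sources, every step can be completed and every charge remains admissible. In particular $\rho\ge0$, and $|\mathbf v|<1$ and $K\ge K_*$ wherever $\rho>0$. The totals $\sum_iD_i$ and $\sum_iE_i$ are constant.*

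*Proof.* Consider a nonempty cell. By (10), the charges $U_i^n+(0,0,\boldsymbol\sigma_i)$ and $U[\hat F_i;\tilde w_i]$ have the same mass and momentum. The energy of the first exceeds that of the second by

$$e_i=E_i-D_i\tilde q^0+\kappa_iF_{i0}(\tilde y).$$

To find its sign, apply (7) to $U_i^n=U[F_i;w_i]$ with $q'=\tilde q$:

$$\tilde y^2D_i-E_i\tilde q^0+\mathbf S_i\cdot\tilde{\mathbf q}\le\kappa_iF_{i0}(\tilde y)\,\tilde q^0+\kappa_i\mathbf F_i(\tilde y)\cdot\tilde{\mathbf q}.$$

Because $\Theta_i$ is antisymmetric, (10) gives $[\mathbf S_i-\kappa_i\mathbf F_i(\tilde y)]\cdot\tilde{\mathbf q}=D_i|\tilde{\mathbf q}|^2$. The inequality reduces to $\tilde q^0e_i\ge0$. For an empty cell we put $e_i=0$.

By linearity in the profile, $U'_i$ is therefore

$$U\Big[R_i+\sum_jp_{ij}k_{ij};\,\tilde w_i\Big]+\sum_jU\big[p_{ij}k_{ji};\,\tilde w_j\big]\tag{16}$$

with its energy increased by $e_i\ge0$. By Lemma 2 the arguments in (16) are profiles, and they add up to $F_i$. The first term has mass at least $D_i/2$, because its profile is $\tfrac12(\hat F_i+R_i)$. So the mass is positive whenever $e_i>0$, and the mixing rule shows that $U_i'$ is admissible for $C_i^n$.

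The profiles in (12) add up to that of $C_i^{n+1}$. A second use of the mixing rule shows that $U_i^L$ is admissible.

In step 6 a flagged cell receives exactly $U_i^L$. Each pass either flags a new cell or ends the loop, so the loop ends with all cells admissible. Conservation follows from the form of (5). $\square$

### 3.4 Consistency and Order of Accuracy

We first show that the low-order step is consistent with (3). Take a smooth metric and a smooth solution with $\rho>0$ near an interior cell, and start from exact charges. Assume that cells have diameters $O(\Delta x)$, surface areas $O(\Delta x^2)$, and volumes bounded below by a multiple of $\Delta x^3$. Assume also that face speeds are bounded and $\Delta t=O(\Delta x)$.

At a point, the map $w\mapsto U[p_N\nu^0;w]$ is the usual, locally invertible, primitive-to-conservative map in different variables. The averaged map $w\mapsto U[F_i;w]/V_i$ differs from it by $O(\Delta x)$, as do its derivatives. With the uniqueness in Lemma 3, this gives $w_i=w(\mathbf r_i)+O(\Delta x)$.

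Without the terms in $\Theta_i$ and $\mathbf a_{ij}$, the scalar equation in (10) has the root $y_i$. The derivative of its left side there is

$$\kappa_i\left[\frac{dG_i}{dy}\cdot q_i+y_i\,\frac{G_{i0}^2-|\mathbf G_i|^2}{G_i\cdot q_i}\right],$$

which is positive and of order $V_i$. The omitted terms change the equation by $O(\Delta x)V_i$. This is because $\Theta_i=O(\Delta x)$, $N_{ij}=N(\mathbf r_i)+O(\Delta x)$, and $\sum_j\mathbf a_{ij}=O(\Delta tV_i)$ by Gauss' theorem. Hence $\tilde w_i=w(\mathbf r_i)+O(\Delta x)$. The same estimates in (11) give $U_i'-U_i^n=O(\Delta x)V_i$, and so $w'_i=w(\mathbf r_i)+O(\Delta x)$.

It follows that $Q_{ij}-Q_{ji}$ reproduces the physical flux, $M_{ij}$ reproduces the flux due to face motion, and $\mathbf z_{ij}$ vanishes, each to within $O(\Delta x)$ per unit area and time. By Gauss' theorem, the momentum source in (13) is

$$D_i\Theta_i\tilde{\mathbf q}_i+\kappa_i\int dt\int_{C_i(t)}\partial_k(p_N\boldsymbol\nu^k)\big|_{\tilde y_i}\,d^3x+\tfrac12\sum_j\big[\boldsymbol\Pi_{ij}(\tilde w_j)-\boldsymbol\Pi_{ij}(\tilde w_i)\big].$$

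The last sum is $O(\Delta t\,\Delta x^4)$. The source therefore reproduces (4) to within $O(\Delta x)$ per unit volume and time. This is first-order consistency in the finite-volume sense.

We next show that the fallback does not lower the order in smooth regions. Suppose that an exact solution is continuous, with $\rho>0$ and $K>K_*$, on a compact region of spacetime. These two conditions are open in the conserved densities. By compactness there is an $\varepsilon>0$ such that they survive the addition of any constant of size at most $\varepsilon$ to those densities. By the mixing rule, *a cell in this region is never flagged if its provisional average is within $\varepsilon$ of the exact one*. The number $\varepsilon$ does not depend on the mesh.

In particular, suppose that the high-order scheme converges to such a solution on the whole domain, in the maximum norm of cell averages. Then no cell is flagged on sufficiently fine meshes. The two schemes give identical results and have the same order.

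### 3.5 Metric Quantities

Theorem 1, and Theorem 2 below, use very little about the metric. They need $N$ and $\sqrt{-g}$ to be continuous and positive, and $|\mathbf b|\le b_{\max}<1$. The quantities $\mathbf a_{ij}$, $\mathbf z_{ij}$ and $\Theta_i$ may be computed by any quadrature that keeps them antisymmetric. Each overlap in (12) must be passed along faces from its old cell to its new one, but its division among possible routes may be approximate.

The integrals (6), however, must be additive over regions. For integer $m$, which includes the case $\Gamma=2$ of CE20, this takes finitely many operations. Interpolate $N$ and $N^{-m}\nu^0$ linearly on a fixed tetrahedral grid. The integrand is then a polynomial on the part of each tetrahedron where $N<y$, and can be integrated exactly by clipping polyhedra (e.g., Powell & Abel 2015). Both theorems hold exactly for the interpolated quantities. These differ from the true ones at second order in the spacing of the fixed grid.

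## 4 TOV Stars

We now treat the two tests of CE20 analytically. Both are covered by one estimate for general initial data.

### 4.1 Initial Data

Take any initial fluid with rest mass $M>0$, finite Killing energy $\mathcal E$, and $K\ge K_0>0$ wherever $\rho>0$. Set the charges to its cell integrals. Put $\kappa_0=K_0^{-m}$ and

$$f(y)=\int p(y/N)\sqrt{-g}\,d^3x,$$

where the integral covers the domain. This function is convex, and $\kappa_0f'(\bar y)=M$ has exactly one root. The isentropic equilibrium of mass $M$ is

$$\bar\rho=\kappa_0\,p'(\bar y/N),\qquad\mathbf v=0,\qquad K=K_0.\tag{17}$$

It has constant $w$, and so solves (3).

For a polytropic TOV star in its own metric, hydrostatic balance integrates to $\alpha h=\alpha(R)$, where $R$ is the radius. Outside the star $\alpha>\alpha(R)$. The star and its vacuum exterior are thus given by (17) with $\bar y=\alpha(R)$.

A uniformly rotating polytrope also has $\mathbf v=0$ and constant $Nh$ in corotating coordinates. It is given by (17) on any domain containing the star in which $\partial_t$ is timelike and $N\ge\bar y$ outside the star.

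We define the excess energy $\Delta$, and choose the entropy bound, by

$$\Delta=\mathcal E-\bar yM+\kappa_0f(\bar y),\qquad K_*=\frac{K_0}{1+\lambda\Delta/I},\qquad I=\mathcal E-M\min N .\tag{18}$$

Here $\lambda\ge0$ is a free parameter, for example $\lambda=1$. We show below that $I>0$ and $\Delta\ge0$, with $\Delta=0$ only for the equilibrium. The initial charges are then admissible by the mixing rule.

For $\lambda>0$ and any data other than (17), we have $K_*<K_0$ by a margin independent of the mesh. Smooth flows advect $K$, so they meet the condition $K>K_*$ of §3.4.

### 4.2 Evolution of Equilibrium and Perturbed Stars

Let $d=\rho W(1+\mathbf b\cdot\mathbf v)$, which equals $\rho$ for fluid at rest, and let

$$H(d,\bar\rho)=d^\Gamma-\bar\rho^\Gamma-\Gamma\bar\rho^{\Gamma-1}(d-\bar\rho).$$

By strict convexity, $H>0$ unless $d=\bar\rho$. For $\Gamma=2$ it is $(d-\bar\rho)^2$.

**Theorem 2.** *Let every step satisfy (9). For any mesh, any mesh motion, and any high-order fluxes and sources, the numerical solution obeys at every step*

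$$\int\Big[d(W-1)+mK_0H(d,\bar\rho)+\Big(1-\frac{\bar y}N\Big)_+d+m(K-K_*)d^\Gamma\Big]\sqrt{-g}\,d^3x\le(1+\lambda)\Delta .\tag{19}$$

*All four terms are nonnegative. If the initial data are the equilibrium (17), the numerical solution equals (17) at every step.*

*Proof.* The densities of mass and energy are $\sqrt{-g}\,d/N$ and $\sqrt{-g}\,(dhW-P)$. With $\zeta=W(1+\mathbf b\cdot\mathbf v)$, equation (1) gives

$$dhW-P=dW+P\,[(m+1)W\zeta-1].$$

Now $2W\zeta-\zeta^2=W^2[1-(\mathbf b\cdot\mathbf v)^2]\ge1$. Also $\zeta^\Gamma\le1+\tfrac12\Gamma(\zeta^2-1)$, since $\Gamma\le2$. Using $m\Gamma=m+1$, we find

$$(m+1)W\zeta-1\ge m+\tfrac12(m+1)(\zeta^2-1)\ge m\zeta^\Gamma,$$

and therefore

$$dhW-P\ge dW+mKd^\Gamma.\tag{20}$$

Integrating (20) shows that any fluid with totals $M$ and $\mathcal E$ satisfies

$$\int mKd^\Gamma\sqrt{-g}\,d^3x\le I .\tag{21}$$

In particular $I>0$.

Put $\bar h=\bar y/N$. Where $\bar h\ge1$, we have $\bar h=1+(m+1)K_0\bar\rho^{\Gamma-1}$ and $\kappa_0p(\bar h)=K_0\bar\rho^\Gamma$. Elsewhere $\bar\rho=p(\bar h)=0$. In both cases,

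$$d+mK_0d^\Gamma-\bar hd+\kappa_0p(\bar h)=mK_0H(d,\bar\rho)+(1-\bar h)_+d .$$

Add $\kappa_0p(\bar h)-\bar hd$ to both sides of (20) and integrate. The left side becomes $\Delta$, so

$$\Delta\ge\int\Big[d(W-1)+mK_0H+(1-\bar h)_+d+m(K-K_0)d^\Gamma\Big]\sqrt{-g}\,d^3x.\tag{22}$$

Applied to the initial data, this shows that $\Delta\ge0$, and that $\Delta=0$ only for (17). For (17), equality holds in (20) and $\Delta=0$.

By Theorem 1, the numerical solution at any step is a fluid with the same $M$ and $\mathcal E$, and with $K\ge K_*$. Thus (21) and (22) apply to it. The integral in (19) exceeds that in (22) by

$$\int m(K_0-K_*)d^\Gamma\sqrt{-g}\,d^3x\le\frac{K_0-K_*}{K_*}\,I=\lambda\Delta,$$

which proves (19).

For equilibrium data, $\Delta=0$ and $K_*=K_0$. Every term in (19) must then vanish. Hence $d=\bar\rho$, with $\mathbf v=0$ and $K=K_0$ wherever there is matter. $\square$

In the first test of CE20, the central density is therefore constant for all time, the surface stays at $r=R$, and the exterior stays empty. This remains true when the mesh changes its connectivity, and when the high-order flux is not well balanced.

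For perturbed data, (19) bounds the kinetic energy, the density deviation, the mass lifted above the surface, and the heating. For $\Gamma=2$, the Cauchy–Schwarz inequality bounds the departure of the mass in any region $B$ from its equilibrium value:

$$|M_B-\bar M_B|\le\left[\frac{(1+\lambda)\Delta}{K_0}\int_B\frac{\sqrt{-g}}{N^2}\,d^3x\right]^{1/2}.\tag{23}$$

Taking $B$ to be a central ball bounds the mean central density for all time. Similarly, the mass in a region where $N\ge N_1>\bar y$ never exceeds $(1+\lambda)\Delta/(N_1-\bar y)$.

The scheme also keeps the advantages of a well-balanced high-order flux. Suppose that this flux reproduces the exact cell integrals of some other equilibrium, such as a thermally stratified star. These integrals are admissible, so no cell is flagged and that equilibrium is preserved too.

### 4.3 Evolution of Pressure-Depleted TOV Star

The second test of CE20 starts from a TOV star with $\Gamma=2$, $K=1$ and density $\rho_T$, and lowers its pressure by 10%. Thus $K_0=0.9$. Write $\|\phi\|^2=\int\phi^2\sqrt{-g}\,d^3x$.

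By convexity, $\bar y$ minimizes $\mathcal E-yM+\kappa_0f(y)$. We may therefore bound $\Delta$ by evaluating this expression at $y=\alpha(R)$. Inside the star this choice gives $y/\alpha=1+2\rho_T$ and $p(y/\alpha)=\rho_T^2$, so

$$\Delta\le\Big(K_0-2+\frac1{K_0}\Big)\|\rho_T\|^2=\frac{\|\rho_T\|^2}{90}.$$

Theorem 2 then gives

$$\|\rho W-\bar\rho\|\le\frac{\sqrt{1+\lambda}}{9}\,\|\rho_T\| .\tag{24}$$

For small $\lambda$, the star stays within about 11% of its new equilibrium in this norm. The bound includes the physical oscillation as well as all numerical error. It holds for any run length and at any resolution.

## 5 Conclusions and Future Work

We have constructed an explicit moving-mesh scheme for GRHD in stationary spacetimes. Its low-order step combines a local equilibrium in each cell, a scalar predictor, an exchange of fluid across faces, and an exact remap. Used as a fallback for any high-order flux, it guarantees conservation of mass and Killing energy together with a lower bound on the entropy.

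These properties remove the drift and surface diffusion that CE20 found for an equilibrium TOV star, and they make an atmosphere unnecessary. They also give more than well-balancing does: the nonlinear bound (19) holds for perturbations of any size, for all time, and independently of the mesh.

The scheme has not been implemented, and several matters remain open.

1. *Cost and accuracy in practice.* The cell integrals are more expensive than point values, and the low-order flux is diffusive. When $\lambda\Delta$ is small, a high-order flux that is not well balanced may trigger the fallback widely. We claim no order of accuracy at the surface of a perturbed star, and we have not analyzed round-off.
2. *Individual time steps.* The proofs assume one global time step.
3. *Realistic equations of state.* Lemma 1 needs only causality. Lemmas 2 and 3 use the Γ-law form (1).
4. *Dynamical spacetimes.* The stability proved here is that of a fluid in a fixed metric, as in CE20. With an evolving metric there is in general no Killing energy, and a corresponding bound would have to include the gravitational field.
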